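\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rs}{\widehat{\C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Contracting Hurwitz bisets and cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
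Parry and Pilgrim attach three iterated function systems to a Thurston map.
They act on the pure mapping class group, on Teichm\"uller space, and on a
space of weighted multicurves, and Parry and Pilgrim prove that either all
three contract or none does. We give a short proof based on winding numbers
of cross-ratios. Picard's theorem, the maximum principle and Cauchy's
estimate take the place of hyperbolic geometry and the Teichm\"uller metric.
The proof also covers maps with Euclidean orbifold, which the original
statement excludes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P\subset S^2$ be a finite set with at least three points. A
\emph{Thurston map} $f:(S^2,P)\to(S^2,P)$ is a branched self-cover of degree
at least two which preserves orientation, sends $P$ into $P$, and is
unbranched over $S^2-P$. We consider such maps up to isotopy relative to
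$P$. The pure mapping class group $\cG:=\PMod(S^2,P)$ acts on them from both
sides, and the \emph{Hurwitz biset} of $f$ is
\[ B:=\{g\circ f\circ h : g,h\in\cG\}. \]
The right action of $\cG$ on $B$ is free and has finitely many orbits. Fix a
\emph{basis}, that is, a set $\sfX\subset B$ containing one element of each
right orbit.

By an \emph{iterated function system} (IFS) we mean a finite family of
continuous self-maps of a locally compact metric space. An \emph{orbit} is a
sequence of points, each of which is the image of its predecessor under some
member of the family.

\begin{defn}\label{defn:contracting}
An IFS is \emph{contracting} if some compact set is reached by every orbit.
\end{defn}

One could also ask that orbits remain in the compact set, or that they reach
it in uniform time. Lemma \ref{lem:uniform} shows that this gives the same
notion. Parry and Pilgrim \cite{PP} study the following three systems.

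\subsection{IFS on $\cG$}\label{subsec:G}
For $g\in\cG$ and $x\in\sfX$, write $g\circ x=y\circ h$ with $y\in\sfX$ and
$h\in\cG$, and put $x@g:=h$. The first IFS consists of the maps
$g\mapsto x@g$, $x\in\sfX$, on the discrete space $\cG$.

\subsection{IFS on $\cT$}\label{subsec:T}
Let $\cT$ be the Teichm\"uller space of $(S^2,P)$, and let
$\sigma_f:\cT\to\cT$ denote pullback of complex structures by $f$. The second
IFS consists of the maps $\sigma_x$, $x\in\sfX$.

\subsection{IFS on $\cV$}\label{subsec:V}
A simple closed curve in $S^2-P$ is \emph{nontrivial} if each of its sides
contains at least two points of $P$. A \emph{multicurve} is a set, possibly
empty, of isotopy classes of disjoint nontrivial curves. If $\Gamma$ is a
multicurve, the nontrivial components of the preimages of its curves form a
multicurve $f^{-1}(\Gamma)$. Thurston's linear map is
\[ L[f,\Gamma]:\R[\Gamma]\to\R[f^{-1}(\Gamma)],\qquad
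   \gamma\mapsto\sum_\delta\frac{1}{\deg\delta}\,[\delta]. \]
Here $\delta$ runs over the nontrivial components of $f^{-1}(\gamma)$, and
$\deg\delta$ is the degree with which $\delta$ covers $\gamma$.

Let $\sfT$ contain one multicurve from each of the finitely many
$\cG$-orbits, and put $\cV:=\bigoplus_{\Gamma\in\sfT}\R[\Gamma]$. Any
multicurve $\Gamma$ is carried into $\sfT$ by some $g\in\cG$, and this
identifies $\R[\Gamma]$ with a summand of $\cV$. The identification does not
depend on $g$, because distinct curves of $\Gamma$ partition $P$ differently.
So $L[f,\Gamma]$, extended by zero on the other summands, is an endomorphism
$a(f,\Gamma)$ of $\cV$. The third IFS is
\[ L[B]:=\{a(x,\Gamma): x\in\sfX,\ \Gamma\in\sfT\}. \]

\subsection*{Main result}
Our purpose is to give a short proof of the following theorem.

\begin{thm}\label{thm:main}
For any Hurwitz biset $B$ and any basis $\sfX$, these conditions are
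equivalent:
\begin{enumerate}
\item the IFS on $\cG$ is contracting;
\item the IFS on $\cT$ is contracting;
\item the IFS on $\cV$ is contracting, or equivalently, the joint spectral
radius of $L[B]$ is less than $1$.
\end{enumerate}
\end{thm}

This is due to Parry and Pilgrim \cite[Theorem 1.1]{PP} when $B$ is
\emph{non-exceptional}, a hypothesis which excludes maps with Euclidean
orbifold. We will not need that hypothesis.

\subsection{Contraction and cross-ratios}
The only earlier proof known to us is the one in \cite{PP}. There,
(1)$\Rightarrow$(3) uses the contraction coefficient of a biset,
undistortion of twist subgroups, and a comparison between perturbations of
the two systems. The implication (2)$\Rightarrow$(1) uses a model of $B$ by
paths in moduli space \cite{BD}, together with a limit set and a coding
tree. The implication (3)$\Rightarrow$(2) uses Selinger's estimates for
short hyperbolic geodesics \cite{Se}, Mumford's compactness theorem, and
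strict contraction of the Teichm\"uller metric \cite{DH,BCT}. This last
ingredient is the reason for the non-exceptional hypothesis.

None of these is used below. We work instead with the functions
$\chi\circ\sigma_F$, where $\chi$ is the cross-ratio of four marked points
and $F$ is a composition of elements of $B$. The winding numbers of these
functions along Dehn twists measure the size of Thurston's linear maps
(Lemma \ref{lem:winding}). Since winding numbers are additive, this gives
(1)$\Rightarrow$(3). The implication (2)$\Rightarrow$(1) needs only proper
discontinuity.

For (3)$\Rightarrow$(2), the same winding numbers give the growth of
$\chi\circ\sigma_F$ when one marked point runs into another. The maximum
principle, applied to one marked point at a time, turns this into a bound on
all of moduli space, so that simultaneous collisions never have to be
examined. The bound shows that large relatively compact regions of moduli
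space are pulled back strictly inside themselves. Moduli space is an open
subset of an affine space, and Cauchy's estimate then forces exponential
contraction.

\subsection{Notes}
\begin{enumerate}
\item The cycle of implications is that of \cite{PP}. So are the idea of
proving (1)$\Rightarrow$(3) with Dehn twists, detected in the abelianization
of $\cG$, and the plan of proving (3)$\Rightarrow$(2) by finding an invariant
compact set in moduli space and summing a geometric series.
\item The relation \eqref{eqn:lift} between lifts of twists and Thurston's
linear map appears in \cite[Theorem 1.2]{Pi}; see also \cite{KPS}. Cutting a
long group element into blocks, as in \S\ref{sec:GV}, is a standard device
for contracting groups \cite[\S 2.11]{Ne}.
\item The study of pullback as a correspondence on moduli space is developed
in \cite{BN,Ko}. Its behavior at infinity is related to Thurston's linear
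maps in \cite[\S 8.3]{PP} for four marked points, and by Ramadas \cite{Ra}
in general. Proposition \ref{prop:growth} plays the role of the length
estimates in \cite{DH,Se}. Its second step follows the usual proof of the
Bernstein--Walsh inequality.
\item The stretching of holomorphic discs in Proposition \ref{prop:decay} is
adapted from the proof of the Earle--Hamilton fixed point theorem
\cite{EH}; see also \cite{Ha}.
\end{enumerate}

\subsection{Outline}
Sections \ref{sec:G} and \ref{sec:V} put the three conditions in a
convenient form. Section \ref{sec:T} computes winding numbers of
cross-ratios. Sections \ref{sec:GV}, \ref{sec:TG} and \ref{sec:VT} each
prove one implication, and \S\ref{sec:examples} gives two examples.

\subsection{Notation and conventions}
All maps of surfaces preserve orientation. Put $m:=\#P-3$. If $m=0$, each of
$\cG,\cT,\cV$ is a point, so we assume $m\ge1$. A multicurve has at most $m$
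elements. We write $B^n$ for the set of compositions of $n$ elements of $B$.

We use the following basic facts; see \cite{DH} and \cite[\S\S 1--3]{KPS}.
A point of $\cT$ is a homeomorphism $\tau:S^2\to\rs$, up to M\"obius maps
and isotopy relative to $P$. A point of the moduli space $\cM$ is an
injection $P\to\rs$, up to M\"obius maps. Restriction to $P$ is a
holomorphic universal covering $\pi:\cT\to\cM$. Its deck transformations are
the maps $\sigma_g:\tau\mapsto\tau\circ g$, one for each $g\in\cG$. Every
pullback map $\sigma_F$ is holomorphic, and
\begin{equation}\label{eqn:functor}
\sigma_{F_1\circ F_2}=\sigma_{F_2}\circ\sigma_{F_1}.
\end{equation}

We also use two classical theorems on isolated singularities. A holomorphic
function on a punctured disc which omits $0$ and $1$ is meromorphic at the
puncture (Picard). A subharmonic function on a punctured disc which is
bounded above extends subharmonically over the puncture
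\cite[Theorem 3.6.1]{Rn}.

\section{Hurwitz bisets and IFS on $\cG$}\label{sec:G}

We begin with a remark that applies to all three systems.

\begin{lem}\label{lem:uniform}
A contracting IFS has a compact set $K$ with the following property: for
each compact set $A$, all sufficiently long compositions of the maps send
$A$ into $K$.
\end{lem}

\begin{proof}
Let $U$ be a relatively compact open set reached by every orbit. A tail of
an orbit is an orbit, so every orbit is in $U$ at some positive time. Being
in $U$ at a given time is an open condition on the starting point and the
sequence of maps, and the space of such sequences is compact. Hence for each
compact $A$ there is a number $t(A)$ such that every orbit starting in $A$
is in $U$ at some time in $[1,t(A)]$. Afterwards the orbit returns to $U$ at
intervals of at most $t(\overline U)$. Let $K$ be the union of
$\overline U$ and its images under compositions of at most $t(\overline U)$
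maps.
\end{proof}

We call such a set $K$ an \emph{attractor}.

A word $v=x_1\cdots x_n\in\sfX^n$ will also stand for the map
$x_1\circ\cdots\circ x_n$. By \eqref{eqn:functor}, the $n$-fold compositions
in the IFS on $\cT$ are the maps $\sigma_v$. Moving an element $g\in\cG$ past
the letters of $v$, one at a time, produces a word $g.v\in\sfX^n$ with
\begin{equation}\label{eqn:word}
g\circ v=(g.v)\circ(v@g),\qquad v@g:=x_n@(\cdots(x_1@g)\cdots).
\end{equation}
The $n$-fold compositions in the IFS on $\cG$ are the maps $g\mapsto v@g$.
The same procedure writes any $F\in B^n$ as $v\circ h$ with $v\in\sfX^n$ and
$h\in\cG$. Finally, $g\circ x=y\circ h$ is equivalent to
$g^{-1}\circ y=x\circ h^{-1}$, so $v\mapsto g.v$ is a permutation of
$\sfX^n$, with inverse $v\mapsto g^{-1}.v$.

\section{Thurston linear maps and IFS on $\cV$}\label{sec:V}

For a Thurston map $F$ and a nontrivial curve $\gamma$, set
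\[ \lambda(F,\gamma):=\sum_\delta\frac1{\deg\delta},\qquad
   \lambda_n:=\max_{F\in B^n}\max_{\gamma}\lambda(F,\gamma), \]
where the sum is over the nontrivial components of $F^{-1}(\gamma)$. For
$g,h\in\cG$ we have $\lambda(g\circ F\circ h,g(\gamma))=\lambda(F,\gamma)$.
So in computing $\lambda_n$ we may take $\gamma$ from a fixed finite set of
orbit representatives, and $F$ from $\sfX^n$.

\begin{lem}\label{lem:V}
The IFS on $\cV$ is contracting if and only if $\lambda_n\to0$, and this
holds if and only if the joint spectral radius of $L[B]$ is less than $1$.
\end{lem}

\begin{proof}
A disc containing at most one point of $P$ pulls back to discs of the same
kind, so trivial curves have only trivial preimages. Degrees multiply under
composition. Together with the definition of $a$, this gives
\begin{gather*}
a(g\circ F\circ h,g(\Gamma))=a(F,\Gamma)\qquad(g,h\in\cG),\\
a(F_1\circ F_2,\Gamma)=a(F_2,F_1^{-1}(\Gamma))\,a(F_1,\Gamma).
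\end{gather*}
Thus each $a(F,\Gamma)$ with $F\in B^n$ is a product of $n$ elements of
$L[B]$. Conversely, every nonzero product of $n$ elements has this form.
Indeed, $a(F_2,\Gamma_2)\,a(F_1,\Gamma_1)$ vanishes unless
$g(\Gamma_2)=F_1^{-1}(\Gamma_1)$ for some $g\in\cG$, and in that case it
equals $a(F_1\circ g\circ F_2,\Gamma_1)$.

Give $\cV$ the $\ell^1$ norm. The operator norm of $a(F,\Gamma)$ is its
largest column sum, $\max_{\gamma\in\Gamma}\lambda(F,\gamma)$. So
$\lambda_n$ is the largest norm of a product of $n$ elements of $L[B]$. This
sequence is submultiplicative, so it tends to $0$ exactly when the joint
spectral radius $\lim\lambda_n^{1/n}$ is less than $1$. In that case all
orbits tend to $0$. Conversely, if an attractor lies in the ball of radius
$c$ about $0$, then for each $r>0$ we have $r\lambda_n\le c$ for all large
$n$.
\end{proof}

\section{Cross-ratios and IFS on $\cT$}\label{sec:T}

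\subsection{Cross-ratios}
Four distinct points $a,b,c,d\in P$, taken in order, define a holomorphic
function
\[ \chi=\frac{(a-b)(c-d)}{(a-c)(b-d)}:\cM\to\C-\{0,1\}, \]
where each letter stands for the position of that point in $\rs$. We call
these finitely many functions \emph{cross-ratios}. We identify functions on
$\cM$ with $\cG$-invariant functions on $\cT$.

\subsection{Winding numbers}
Suppose $u:\cT\to\C-\{0\}$ is holomorphic and $u\circ\sigma_g=u$ for some
$g\in\cG$. Then $u$ maps any path from a point $\tau$ to $\sigma_g(\tau)$ to
a loop. Let $W(u,g)$ be the winding number of this loop about $0$. It is
independent of $\tau$ and of the path, since $\cT$ is connected and simply
connected. For a cross-ratio $\chi$, the map $W(\chi,\cdot):\cG\to\Z$ is a
homomorphism. If $g\circ F=F\circ h$, then
$\sigma_F\circ\sigma_g=\sigma_h\circ\sigma_F$, so $\chi\circ\sigma_F$ is
invariant under $\sigma_g$ and
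\begin{equation}\label{eqn:natural}
W(\chi\circ\sigma_F,g)=W(\chi,h).
\end{equation}

\subsection{Dehn twists}
Let $\tau:S^2\to\rs$ be a homeomorphism such that the annulus $r<|z|<2r$
misses $\tau(P)$, and let $\gamma$ be the preimage of its core circle. Let
$\rho_s$ rotate the disc $|z|\le r$ by the angle $2\pi s$, fix the region
$|z|\ge2r$, and interpolate the angle linearly in between. Then
$T_\gamma:=\tau^{-1}\circ\rho_1\circ\tau$ is the Dehn twist about $\gamma$.
We call $s\mapsto\rho_s\circ\tau$, $0\le s\le1$, the \emph{rotation path}.
It joins $\tau$ to $\sigma_{T_\gamma}(\tau)$ in $\cT$.

Any curve $\gamma$ arises in this way, and we may choose $\tau$ with
$\infty\notin\tau(P)$. Along the rotation path, the difference of two marked
points winds once about $0$ if both lie in the rotating disc, and otherwise
it does not wind. Adding the contributions of the four factors of $\chi$
gives
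\begin{equation}\label{eqn:twist}
W(\chi,T_\gamma)=
\begin{cases}
 1&\text{if $\gamma$ separates $\{a,b\}$ from $\{c,d\}$},\\
-1&\text{if $\gamma$ separates $\{a,c\}$ from $\{b,d\}$},\\
 0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:winding}
Let $F$ be a Thurston map, $\gamma$ a nontrivial curve, and $k$ a positive
multiple of $(\deg F)!$. Then each function $\chi\circ\sigma_F$ is invariant
under $T_\gamma^k$, and
\[ \frac km\,\lambda(F,\gamma)\ \le\
   \max_\chi|W(\chi\circ\sigma_F,T_\gamma^k)|\ \le\ k\,\lambda(F,\gamma). \]
\end{lem}

\begin{proof}
Under a covering of annuli of degree $e$ dividing $k$, a $k$-fold twist
lifts to a $(k/e)$-fold twist. Hence
\begin{equation}\label{eqn:lift}
T_\gamma^k\circ F=F\circ\prod_\delta T_\delta^{\,k/\deg\delta},
\end{equation}
where $\delta$ runs over the components of $F^{-1}(\gamma)$. By
\eqref{eqn:natural},
\[ W(\chi\circ\sigma_F,T_\gamma^k)
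   =k\sum_\delta\frac{W(\chi,T_\delta)}{\deg\delta}. \]
By \eqref{eqn:twist}, trivial components contribute nothing, and the upper
bound follows.

For the lower bound, assume $\lambda(F,\gamma)>0$. The nontrivial components
fall into at most $m$ isotopy classes. So the class of some component
$\delta_0$ contributes at least $\lambda(F,\gamma)/m$ to
$\lambda(F,\gamma)$. Define $\chi$ by choosing $a,b$ on one side of
$\delta_0$ and $c,d$ on the other. Then $W(\chi,T_\delta)=1$ for each
$\delta$ isotopic to $\delta_0$. No term of the sum is negative: a curve
disjoint from $\delta_0$ has a side contained in a side of $\delta_0$, so it
cannot separate $\{a,c\}$ from $\{b,d\}$.
\end{proof}

\section{Contraction on $\cG$ implies contraction on $\cV$}\label{sec:GV}

\begin{proof}[Proof that (1) implies (3)]
Let $\cN\subset\cG$ be an attractor. It is finite, so there is a constant
$C$ with $|W(\chi,h)|\le C$ for all $h\in\cN$ and all cross-ratios $\chi$.
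Fix an integer $M\ge1$ and a nontrivial curve $\gamma$, and put
$g:=T_\gamma^M$. Let $n$ be any integer so large that $w@g\in\cN$ for all
$w\in\sfX^n$, and let $v\in\sfX^n$.

Choose a positive integer $k$ divisible by $(\deg v)!$ and by the order of
the permutation $w\mapsto g.w$ of $\sfX^n$. Applying \eqref{eqn:word} $k$
times gives $g^k\circ v=v\circ h$, where $h$ is a product of $k$ elements of
$\cN$. By Lemma \ref{lem:winding} and \eqref{eqn:natural},
\[ \frac{Mk}{m}\,\lambda(v,\gamma)\le\max_\chi|W(\chi\circ\sigma_v,g^k)|
   =\max_\chi|W(\chi,h)|\le Ck. \]
Only finitely many curves $\gamma$ are needed to compute the numbers
$\lambda_n$, so $\lambda_n\le Cm/M$ for all large $n$. Since $M$ was
arbitrary, $\lambda_n\to0$, and Lemma \ref{lem:V} applies.
\end{proof}

\section{Contraction on $\cT$ implies contraction on $\cG$}\label{sec:TG}

\begin{proof}[Proof that (2) implies (1)]
Let $K\subset\cT$ be an attractor. Deck groups act properly discontinuously,
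so the set $\cN:=\{h\in\cG:\sigma_h(K)\cap K\ne\emptyset\}$ is finite. Fix
$\tau\in\cT$ and $g\in\cG$. By \eqref{eqn:functor} and \eqref{eqn:word},
\[ \sigma_v(\sigma_g(\tau))=\sigma_{v@g}(\sigma_{g.v}(\tau)). \]
For all sufficiently long words $v$, both $\sigma_v(\sigma_g(\tau))$ and
$\sigma_{g.v}(\tau)$ lie in $K$, and therefore $v@g\in\cN$.
\end{proof}

\section{Contraction on $\cV$ implies contraction on $\cT$}\label{sec:VT}

\subsection{Growth of cross-ratios}
Place three of the marked points at $0,1,\infty$, and let $z_1,\dots,z_m$ be
the positions of the others. Then
\[ \cM=\{z\in\C^m:\Delta(z)\ne0\},\qquad
   \Delta(z):=\prod_j z_j(z_j-1)\prod_{j<l}(z_j-z_l). \]
Define a continuous function on $\cM$ by
\[ H:=\max_\chi\log|\chi|. \]
The functions $z_j$, $1/z_j$, $1/(1-z_j)$ and $z_j/(z_j-z_l)$ are
cross-ratios. So $H\ge0$, the numbers $|z_j|$ and $|z_j-1|$ are at least
$e^{-H}$, and $|z_j-z_l|\ge e^{-2H}$. We obtain
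\begin{equation}\label{eqn:proper}
\log|z_j|\le H,\qquad -\log|\Delta|\le m(m+1)H.
\end{equation}
In particular, the sets $\{H\le R\}\subset\cM$ are compact.

\begin{prop}\label{prop:growth}
For each $n\ge1$ there is a constant $C_n$ such that
\[ H\circ\sigma_F\le m(2m+3)\,\lambda_nH+C_n
   \qquad\text{for all }F\in B^n. \]
\end{prop}

\begin{proof}
Let $\cF$ be the set of functions $\chi\circ\sigma_F$, where $\chi$ is a
cross-ratio and $F\in B^n$. It is finite, because
$\chi\circ\sigma_{v\circ h}=\chi\circ\sigma_v$ for $h\in\cG$. It is permuted
by $\cG$, because $\sigma_F\circ\sigma_g=\sigma_{g\circ F}$. Therefore
\[ E:=\max_{F\in B^n}H\circ\sigma_F=\max_{u\in\cF}\log|u| \]
is a continuous function on $\cM$, subharmonic in each coordinate.

\smallskip
\emph{Step 1: two points collide.}
Freeze all coordinates except $z_j$. Then $z_j$ ranges over the sphere
punctured at $0$, $1$, $\infty$ and the frozen coordinates. Let $p$ be a
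puncture. Put $\zeta:=z_j-p$, or $\zeta:=1/z_j$ if $p=\infty$. We claim that
\begin{equation}\label{eqn:local}
E\le\lambda_n\log(1/|\zeta|)+O(1)\qquad\text{as }\zeta\to0,
\end{equation}
where the implied constant may depend on the frozen coordinates.

Choose $r>0$ so that $p$ is the only puncture in $|\zeta|<2r$. The formula
$\zeta=re^{2\pi is}$ maps the half-plane $\operatorname{Im}s\ge0$ into
$\cM$. Lift this to a map $s\mapsto\tau(s)\in\cT$. For $0\le s\le1$ the lift
is a rotation path in the coordinate $\zeta$, for a curve $\gamma$ enclosing
just the two colliding points. By uniqueness of lifts,
$\tau(s+1)=\sigma_{T_\gamma}(\tau(s))$ for all $s$.

Let $u=\chi\circ\sigma_F\in\cF$ and $k:=(\deg F)!$. By Lemma
\ref{lem:winding}, $u(\tau(s))$ has period $k$. It is therefore a
holomorphic function of $t:=e^{2\pi is/k}$ on the punctured unit disc. It
omits $0$ and $1$, so it is meromorphic at $t=0$. By the argument principle
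its order there is $W(u,T_\gamma^k)$, which is at least $-k\lambda_n$ by
Lemma \ref{lem:winding}. Since $|t|^k=|\zeta|/r$ and $\cF$ is finite, this
proves \eqref{eqn:local}.

\smallskip
\emph{Step 2: the maximum principle.}
Put $\Psi:=E+\lambda_n\log|\Delta|$ and $\beta:=(m+2)\lambda_n$. As a
polynomial in $z_j$, the function $\Delta$ has degree $m+1$ and vanishes at
each finite puncture. By \eqref{eqn:local}, $\Psi$ is bounded above near
each finite puncture, and $\Psi-\beta\log|z_j|$ is bounded above near
$\infty$. So, as functions of $z_j$, the first extends subharmonically to
$\C$ and the second to $\rs-\{0\}$.

Suppose the circle $|z_j|=j+1$ contains no puncture. Apply the maximum
principle to $\Psi$ inside this circle, and to $\Psi-\beta\log|z_j|$ outside
it. In either case we can move the $j$th coordinate of $z$ onto the circle
so that the resulting point $z'\in\cM$ satisfies
\[ \Psi(z)\le\Psi(z')+\beta\max(0,\log|z_j|). \]
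The implied constant in \eqref{eqn:local} has disappeared.

Now let $z\in\cM$ have no coordinate of integer modulus. Then we can make
this move for $j=1,\dots,m$ in turn, since the circles are disjoint and
avoid $0$, $1$ and the original coordinates. We end on the torus
$\{|z_j|=j+1\text{ for all }j\}$, which is a compact subset of $\cM$. Let
$C_n$ be the maximum of $\Psi$ on this torus. By \eqref{eqn:proper}, we have
$\Psi(z)\le C_n+m\beta H(z)$, and then
\[ E(z)=\Psi(z)-\lambda_n\log|\Delta(z)|
   \le C_n+m(2m+3)\lambda_nH(z). \]
Such points $z$ are dense, so the inequality holds throughout $\cM$.
\end{proof}

\subsection{Contraction properties}
Choose any complete Riemannian metric on $\cM$ and lift it to $\cT$. The
lifted metric is complete, so closed balls in $\cT$ are compact.

\begin{prop}\label{prop:decay}
Suppose $\lambda_n\to0$. For any $\tau,\tau'\in\cT$ there are constants
$A>0$ and $0<\theta<1$ such that
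\[ \dist(\sigma_v(\tau),\sigma_v(\tau'))\le A\theta^n
   \qquad\text{for all }n\ge0\text{ and }v\in\sfX^n. \]
\end{prop}

\begin{proof}
By Proposition \ref{prop:growth} there are $q$ and $C$ with
$H\circ\sigma_v\le H/2+C$ for all $v\in\sfX^q$. It is enough to treat words
whose length is a multiple of $q$. The general case then follows by applying
the result to the finitely many pairs $\sigma_w(\tau),\sigma_w(\tau')$ with
$w$ of length less than $q$.

Join $\tau$ to $\tau'$ by a smooth path $\alpha:[0,1]\to\cT$. Choose $R>2C$
so that $H<R$ along $\alpha$, and consider the subsets
\[ K:=\{H\le R/2+C\}\ \subset\ U:=\{H<R\} \]
of $\cM\subset\C^m$. Since $K$ is compact and $U$ is open, there is
$\epsilon>0$ such that $z+\epsilon(z-z')\in U$ for all $z,z'\in K$.

Let $\D$ be the unit disc, and let $\cD$ be the set of tangent vectors
$\varphi'(0)$ of holomorphic maps $\varphi:\D\to\pi^{-1}(U)$. The closure of
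$U$ in $\cM$ is compact, so $U$ is bounded in $\C^m$ and our metric is
comparable on $U$ to the Euclidean one. By Cauchy's estimate for
$\pi\circ\varphi$, the vectors in $\cD$ have bounded length.

Given such a map $\varphi$ and a word $v\in\sfX^q$, the map
$\psi:=\pi\circ\sigma_v\circ\varphi$ takes values in $K$. So
$\psi+\epsilon(\psi-\psi(0))$ takes values in $U$. Lift this stretched disc
to $\cT$ so that $0$ goes to $\sigma_v(\varphi(0))$. The derivative of the
lift at $0$ is $(1+\epsilon)\,d\sigma_v(\varphi'(0))$. Thus
$(1+\epsilon)\,d\sigma_v(\cD)\subset\cD$, and by induction
\[ (1+\epsilon)^k\,d\sigma_v(\cD)\subset\cD
   \qquad\text{for all }v\in\sfX^{qk}. \]
Lifting small affine discs centered on the compact path $\pi\circ\alpha$, we
find $c>0$ with $c\,\alpha'(s)\in\cD$ for all $s$. Hence
$\sigma_v\circ\alpha$ has length $O((1+\epsilon)^{-k})$, uniformly in
$v\in\sfX^{qk}$.
\end{proof}

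\begin{proof}[Proof that (3) implies (2)]
By Lemma \ref{lem:V}, $\lambda_n\to0$. Fix $\tau_0\in\cT$. Choose $A$ and
$\theta$ as in Proposition \ref{prop:decay}, valid for each of the finitely
many pairs $\tau_0,\sigma_x(\tau_0)$ with $x\in\sfX$. Since
$\sigma_{xw}=\sigma_w\circ\sigma_x$, we have
\[ \dist(\sigma_{xw}(\tau_0),\sigma_w(\tau_0))\le A\theta^n
   \qquad(x\in\sfX,\ w\in\sfX^n). \]
Removing the letters of a word $v$ one at a time from the left gives
$\dist(\sigma_v(\tau_0),\tau_0)\le A/(1-\theta)$. For any $\tau\in\cT$,
Proposition \ref{prop:decay} also gives
$\dist(\sigma_v(\tau),\sigma_v(\tau_0))\le1$ for all sufficiently long $v$.
So every orbit eventually stays in the closed ball of radius
$1+A/(1-\theta)$ about $\tau_0$, which is compact.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Examples}\label{sec:examples}

When $\#P=4$, the two bounds in Lemma \ref{lem:winding} coincide. So
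$\lambda_n$ can be read from the exponents with which the branches of
pullback approach the punctures of $\cM=\rs-\{0,1,\infty\}$.

\begin{ex}
For the rabbit polynomial, the branches of pullback are
$z\mapsto\pm(1-z)^{-1/2}$ in a suitable coordinate \cite{BN}. One branch
sends $0$ to $-1\in\cM$. Otherwise the punctures move in the cycle
$0\to1\to\infty\to0$, with exponents $1,\frac12,\frac12$. These are the
weights found in \cite[\S 8.3]{PP}. Thus $\lambda_3=\frac14$, and all three
systems contract.
\end{ex}

\begin{ex}
Let $f$ be a flexible Latt\`es map of degree $e^2$, and let $P$ be its
postcritical set. This is an exceptional case. Every nontrivial curve has
$e$ nontrivial preimages, each of degree $e$. So $\lambda_n=1$ for all $n$,
and none of the three systems contracts.
\end{ex}

\begin{thebibliography}{BCT}

\bibitem[BD]{BD} L. Bartholdi and D. Dudko, \emph{Algorithmic aspects of
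branched coverings II/V: sphere bisets and decidability of Thurston
equivalence}, Invent. Math. \textbf{223} (2021), 895--994.

\bibitem[BN]{BN} L. Bartholdi and V. Nekrashevych, \emph{Thurston
equivalence of topological polynomials}, Acta Math. \textbf{197} (2006),
1--51.

\bibitem[BCT]{BCT} X. Buff, G. Cui, and L. Tan, \emph{Teichm\"uller spaces
and holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol. IV, Eur.
Math. Soc., 2014, 717--756.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's
topological characterization of rational functions}, Acta Math.
\textbf{171} (1993), 263--297.

\bibitem[EH]{EH} C. J. Earle and R. S. Hamilton, \emph{A fixed point theorem
for holomorphic mappings}, Global Analysis, Proc. Sympos. Pure Math.
\textbf{16}, Amer. Math. Soc., 1970, 61--65.

\bibitem[Ha]{Ha} L. A. Harris, \emph{Fixed points of holomorphic mappings
for domains in Banach spaces}, Abstr. Appl. Anal. \textbf{2003}, no. 5,
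261--274.

\bibitem[Ko]{Ko} S. Koch, \emph{Teichm\"uller theory and critically finite
endomorphisms}, Adv. Math. \textbf{248} (2013), 573--617.

\bibitem[KPS]{KPS} S. Koch, K. M. Pilgrim, and N. Selinger, \emph{Pullback
invariants of Thurston maps}, Trans. Amer. Math. Soc. \textbf{368} (2016),
4621--4655.

\bibitem[Ne]{Ne} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys
Monogr. \textbf{117}, Amer. Math. Soc., 2005.

\bibitem[PP]{PP} W. Parry and K. M. Pilgrim, \emph{Characterizations of
contracting Hurwitz bisets}, arXiv:2506.23222 (2025).

\bibitem[Pi]{Pi} K. M. Pilgrim, \emph{An algebraic formulation of Thurston's
characterization of rational functions}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{21} (2012), 1033--1068.

\bibitem[Ra]{Ra} R. Ramadas, \emph{Thurston obstructions and tropical
geometry}, arXiv:2402.14421 (2024).

\bibitem[Rn]{Rn} T. Ransford, \emph{Potential theory in the complex plane},
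London Math. Soc. Student Texts \textbf{28}, Cambridge Univ. Press, 1995.

\bibitem[Se]{Se} N. Selinger, \emph{Thurston's pullback map on the augmented
Teichm\"uller space and applications}, Invent. Math. \textbf{189} (2012),
111--142.

\end{thebibliography}

\end{document}
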